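# Correlated Commitment in Stochastic Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a leader who commits to a history-dependent policy in a two-player stochastic game and may recommend actions to the follower. An optimal commitment of this kind can be found in polynomial time in one-shot games and in finite-horizon turn-taking games. Its complexity in general stochastic games was left open by Letchford et al. (2012), and we determine it. With a finite horizon, deciding whether the leader can secure a given payoff is PSPACE-complete. With an infinite horizon, the problem is undecidable for every fixed rational discount factor, and no algorithm computes even the first move of an optimal policy. The lower bounds hold under perfect monitoring and a common discount factor, against a single follower with two actions. The proofs use standard threat arguments, which reduce obedience to one-step inequalities. We show that these inequalities can do arithmetic on the leader's promises.

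## 1 Introduction

Many long-term interactions are shaped by one party who announces a policy in advance. For example, a platform (the *leader*) publishes how it will treat a seller (the *follower*), and advises the seller on what to do each day. The seller takes the advice only if doing so is in their interest. The leader can secure obedience by promising future rewards and by threatening to withdraw them.

We study the leader's optimization problem in a stochastic game. Letchford et al. (2012) proved it NP-hard when the leader's memory is bounded, and when memory is unbounded but recommendations are not allowed. For unbounded memory with recommendations, they gave an approximation method and left the complexity open. There were reasons to expect this case to be easy: the achievable payoffs form a convex set in the plane, and the only history that matters is one promised payoff. Indeed, Zhang, Cheng and Conitzer (2023) found a polynomial-time algorithm for finite-horizon games in which the players take turns.

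We show that simultaneous moves change the answer. With a finite horizon, the problem is PSPACE-complete. Unless P = PSPACE, the optimal value cannot be approximated to error $\epsilon$ in time polynomial in the input size and $\log(1/\epsilon)$. With an infinite horizon, the value can still be approximated to any precision, but comparing it with a given rational is undecidable.

Our threat argument (Lemma 1) resembles the threat-based strategy of Gan, Majumdar, Radanovic and Singla (2022) for persuasion in MDPs. Their principal stops helping after the first act of disobedience. A far-sighted agent then only needs to compare, one step at a time, the value of obeying with the value of provoking the threat. We use a similar comparison twice. It yields a recursion that can be evaluated in polynomial space. It also serves as a computing device: when the gain from disobeying depends on a simultaneous move of the leader, a tight comparison rescales a promise by a factor of our choice. Figure 1 shows the effect.

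| | stay | exit |
|---|---|---|
| $\omega=2$ | $(-\frac12,\ \frac12)$ | $(-4,\ 1)$ |
| $\omega=-2$ | $(\frac12,\ -\frac12)$ | $(-4,\ -1)$ |

**Figure 1:** The leader picks a row and the follower a column. Rewards are listed as (leader, follower) and are undiscounted. After *stay*, the game continues with probability $1/4$; *exit* ends it. Suppose the leader promises the follower $w'$ in the continuation and mixes the rows with mean $\bar\omega$. Staying is worth $(\bar\omega+w')/4$ and exiting is worth $\bar\omega/2$, so the follower obeys exactly when $\bar\omega\le w'$. A leader who wants to pass value to the follower sets $\bar\omega=w'$. The follower then gets $w'/2$, twice what the promise alone is worth.

### 1.1 Related Work

Commitment with recommendations is polynomial-time solvable in one-shot games (Conitzer and Korzhyk, 2011) and in perfect-information game trees (Bošanský et al., 2017). The closest work to ours is that of Zhang et al. (2023), who call the solution a *Stackelberg extensive-form correlated equilibrium*. Their algorithm uses the fact that, under turn-taking, the follower's best deviation payoff depends only on the state. Our results show that the turn-taking assumption cannot be dropped unless P = PSPACE.

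Algorithms polynomial in $1/\epsilon$ are known for finite-horizon persuasion (Bernasconi et al., 2023; Gan et al., 2023). Gan and Majumdar (2025) give such an algorithm for discounted games with a fixed number of agents and slightly relaxed incentive constraints.

Undecidability is known for Nash equilibria with payoff constraints in games with three or more players (Ummels and Wojtczak, 2011; Bouyer et al., 2014). Brice et al. (2026) study the approximate version of that problem. Encoding counters in payoffs comes from this literature, and encoding them as prime exponents goes back to Minsky (1967). Our setting differs in that it is convex and only one player has incentive constraints.

Maximal punishments and promised payoffs are classical tools (Abreu, 1988; Abreu, Pearce and Stacchetti, 1990). We track the weight placed on the follower's payoff, as in the recursive contracts of Marcet and Marimon (2019).

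## 2 The Model

A game has a finite state set $S$, an initial state $s_0$, and finite action sets $A_s$ for the leader and $B_s$ for the follower. Actions $(a,b)$ in state $s$ yield rewards $r(s,a,b)=(r_L,r_F)$ and lead to $s'$ with probability $P(s'\mid s,a,b)$. An absorbing state $\bot$ with zero rewards marks the end of play. Both players maximize their expected sum of rewards, discounted by the same factor $\gamma$. All numbers are rationals written in binary.

In a *finite-horizon* game, the transition graph on $S\setminus\{\bot\}$ is acyclic and $\gamma\in(0,1]$. This covers horizons written in unary. In an *infinite-horizon* game, the graph is arbitrary and $\gamma\in(0,1)$.

### 2.1 Policy Optimization

The leader commits to a *policy*, which maps each history ending in a state $s$ to a distribution over $A_s\times B_s$. In each step the leader draws $(a,b)$, recommends $b$, and plays $a$. The follower sees the recommendation, but not $a$, and chooses an action. Both actions and the next state then become public.

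A policy is *incentive compatible* (IC) if no strategy gives the follower more than always obeying. Let $K_s$ be the set of payoff pairs $(u,w)$, for the leader and the obedient follower, of IC policies starting in $s$.

The set $K_s$ is nonempty, because a joint plan that maximizes the follower's payoff is IC. It is compact, because policies form a compact product space on which the payoffs against each follower strategy are continuous. Define
$$\mathrm{OPT}=\max\{u:(u,w)\in K_{s_0}\}.$$
The problem **OptCom** asks, given a game and a rational $c$, whether $\mathrm{OPT}\ge c$.

### 2.2 Threats and Promises

Let $\underline V(s)$ be the follower's value in the zero-sum game where the leader minimizes the follower's payoff, and let
$$d(s,a,b)=r_F(s,a,b)+\gamma\sum_{s'}P(s'\mid s,a,b)\,\underline V(s').$$
By Shapley (1953), both players have optimal strategies in that game. Moreover, $\underline V$ is the unique function with $\underline V(\bot)=0$ such that each $\underline V(s)$ is the value of the matrix game $d(s,\cdot,\cdot)$.

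The following standard lemma is the form that the threat argument takes in our model.

**Lemma 1.** *We have $v\in K_s$ if and only if there are a distribution $\sigma$ on $A_s\times B_s$ and promises $v^{a,b,s'}\in K_{s'}$ such that, with*
$$Q(a,b)=r(s,a,b)+\gamma\sum_{s'}P(s'\mid s,a,b)\,v^{a,b,s'},$$
*we have $v=\sum_{a,b}\sigma(a,b)Q(a,b)$ and*
$$\sum_a\sigma(a,b)\big(Q_F(a,b)-d(s,a,b')\big)\ge0\qquad\text{for all } b\ne b'. \tag{1}$$

*Proof.* An IC policy remains IC after every obedient step of positive probability, which supplies the promises. Promises for the other steps can be chosen arbitrarily. The follower can answer recommendation $b$ with $b'$ and then guarantee $\underline V$, which gives (1).

Conversely, let the leader play $\sigma$, deliver the promise after obedience, and hold the follower to $\underline V$ after disobedience. By (1), this policy is IC. ∎

## 3 When the Horizon is Finite

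### 3.1 A Polynomial-Space Algorithm

Lemma 1 lets us compute the Pareto frontiers of the sets $K_s$ backward. A frontier may have exponentially many vertices with exponentially long coordinates, so it cannot be stored.

**Theorem 2.** *Finite-horizon OptCom is in PSPACE.*

*Proof sketch.* By LP duality, the promises behind a vertex all maximize the same linear function. Hence one backward step multiplies the number of vertices by at most $2^{\mathrm{poly}(n)}$, where $n$ is the input size. Each step can then be carried out in polynomial space, with the earlier frontiers recomputed on demand. The full proof, like all others omitted here, is in the appendix. ∎

### 3.2 Computing with Promises

For the lower bounds, we place weight $1+x$ on the follower's payoff and define
$$F_s(x)=\max\{u+(1+x)w:(u,w)\in K_s\}.$$
Thus $\mathrm{OPT}=F_{s_0}(-1)$. Let $M=2+2/\gamma$. Apart from $\bot$, our games have two kinds of states.

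- In a **choice state**, the follower has one action. Each action of the leader either has reward $(0,0)$ and some transition distribution, or is the action *accept*, which has reward $(-3,2)$ and leads to $\bot$.
- A **link** $\ell(\alpha,\rho,s')$ has parameters with $0<\rho\le\gamma$ and $\rho(1+|\alpha-1|)\le1$. The leader picks $\omega\in\{-2,2\}$, and the follower picks *stay* or *exit*.
  - *Stay* has reward $(-\rho(\alpha-1)\omega,\ \rho(\alpha-1)\omega)$. It leads to $s'$ with probability $\rho/\gamma$ and to $\bot$ otherwise.
  - *Exit* has reward $(-M,\ \rho\alpha\omega)$ and leads to $\bot$.

Figure 1 is the link with $\gamma=1$, $\alpha=2$ and $\rho=1/4$. The next lemma says that a link multiplies $x$ by $\alpha$.

**Lemma 3.** *In any game built from these states, the following hold.*

1. *For all $s$ and $x$, $-1-2|x|\le F_s(x)\le2|x|$.*
2. *At a choice state, $F_s(x)$ is the largest value of an action. Accept has value $2x-1$, and any other action $a$ has value $\gamma\sum_{s'}P(s'\mid s,a)F_{s'}(x)$.*
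3. *At a link $\ell=\ell(\alpha,\rho,s')$, if $(\alpha-1)x\ge0$, then*
$$\rho F_{s'}(\alpha x)\le F_\ell(x)\le\max\{\rho F_{s'}(\alpha x),\ 2|1+x|-M\}.$$
4. *If $|\alpha|\le1$, $\rho=\gamma/3$ and $x\in[-1,0]$, then $F_\ell(x)=\rho F_{s'}(\alpha x)$.*

The functions $F_s$ are convex, so they cannot directly indicate a set of inputs. We encode a set by the points at which $F_s$ touches the parabola $x^2$.

A **division system** is a finite set of nodes, each with at least one *rule*. A rule is either *accept* or a nonempty finite set of pairs $(\alpha,q')$, where $q'$ is a node and the *divisor* $\alpha\ge2/\gamma$ is rational. The *accepted* pairs $(q,N)$, with $N$ a positive rational, form the smallest set with two properties:

- $(q,1)$ is accepted if $q$ has the rule *accept*.
- $(q,N)$ is accepted if $q$ has a rule such that $(q',N/\alpha)$ is accepted for every pair $(\alpha,q')$ in it.

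We turn a division system into a game as follows. Each node becomes a choice state with one action per rule, and the rule *accept* becomes the action *accept*. For any other rule, the action picks one of its pairs $(\alpha,q')$ uniformly at random and moves to the link $\ell(\alpha,\,1/(\gamma\alpha^2),\,q')$. These links are valid because $\gamma\alpha\ge2$. Define the *defect*
$$D_q(x)=x^2-F_q(x).$$

**Lemma 4.** *In the game of a division system, the following hold.*

1. *$D_q(x)\ge0$ for all $x\ge0$. For rational $x>0$, $D_q(x)=0$ if and only if $(q,1/x)$ is accepted.*
2. *Suppose all divisors are integers at most $\bar\alpha$, every rule has at most $\kappa$ pairs, and every path from $q$ in the system has at most $h$ edges. If $N$ is a positive integer and $(q,N)$ is not accepted, then $D_q(1/N)\ge N^{-2}(\kappa\bar\alpha^2)^{-h}$.*

### 3.3 Hardness

A choice among rules acts as a disjunction, and the pairs within a rule act as a conjunction. The prime factors of $N$ can store a truth assignment. Acyclic division systems therefore evaluate quantified Boolean formulas.

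**Theorem 5.** *Fix a rational $\gamma\in(0,1]$. Given a finite-horizon game and rationals $c$ and $\epsilon>0$ in binary, it is PSPACE-hard to distinguish $\mathrm{OPT}=c$ from $\mathrm{OPT}\le c-\epsilon$. This holds even if rewards lie in $[-M,M]$, the follower has at most two actions per state, and the leader has at most three. In particular, finite-horizon OptCom is PSPACE-complete.*

## 4 When the Horizon is Infinite

### 4.1 Approximating the Value

Cutting off a policy may break earlier promises. It is safe, however, to switch to the follower's favorite plan after $T$ steps, and this costs the leader $O(\gamma^T)$.

**Proposition 6.** *In infinite-horizon games, $\mathrm{OPT}$ can be computed to any given precision, and OptCom is in $\Pi^0_1$, that is, its complement is recursively enumerable.*

### 4.2 Undecidability

Division systems with cycles still cannot run forever from a given $N$, since every step at least halves $N$. This reflects a feature of the model. The multipliers of (1) are nonnegative and are added to the follower's weight, so under a common discount factor that weight never decreases.

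We get around this obstacle by letting the weight approach $1$ from below for a random number $t$ of rounds. A link with negative $\alpha$ then reflects it to the point $1+\tau^{-t}$, for a fixed prime $\tau$. From there it has room to grow for $t$ more rounds, which we use to simulate a counter machine. A single number, the leader's value, thus tests all time bounds at once.

**Theorem 7.** *For every fixed rational $\gamma\in(0,1)$, infinite-horizon OptCom is $\Pi^0_1$-complete, and hence undecidable. This holds even if $c$ depends only on $\gamma$, the follower has at most two actions per state, and the leader has at most four.*

The search problem is unsolvable too, in any representation of policies that allows them to be executed.

**Corollary 8.** *Fix a rational $\gamma\in(0,1)$. No algorithm, given an infinite-horizon game, outputs the first-step probabilities of some optimal policy to within $1/3$.*

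## 5 Conclusion

Optimal commitment with recommendations is PSPACE-complete with a finite horizon and undecidable with an infinite one. Convexity and a one-dimensional promise are not enough for tractability once the players move simultaneously. Our lower bounds concern exact or high-precision solutions, and they do not rule out algorithms polynomial in $1/\epsilon$. We leave open whether, for a fixed discount factor, the infinite-horizon value can be approximated in space polynomial in the input size and $\log(1/\epsilon)$.

## A Omitted Proofs

### A.1 Proof of Theorem 2

Let $n$ be the input size. We process the states in reverse topological order. For each state $s$ we compute $\underline V(s)$ and the vertex set $L_s$ of the polyhedron $K_s-\mathbb R^2_{\ge0}$, starting from $L_\bot=\{(0,0)\}$. Then OPT is the largest first coordinate in $L_{s_0}$.

**One step.** The conditions of Lemma 1 are linear in $\sigma(a,b)$ and $\sigma(a,b)v^{a,b,s'}$, so each $K_s$ is convex by induction. Replacing a promise by a coordinatewise larger one preserves (1) and lowers neither payoff. We may therefore take promises in the convex hull of $L_{s'}$.

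For $b\in B_s$, let $Y_b$ be the following polytope. It has variables $\sigma_a\ge0$ for $a\in A_s$, and $y_{a,s',v}\ge0$ for $v\in L_{s'}$ whenever $P(s'\mid s,a,b)>0$. Write
$$(u,w)=\sum_a\sigma_a\,r(s,a,b)+\gamma\sum_{a,s',v}P(s'\mid s,a,b)\,y_{a,s',v}\,v .$$
The constraints are
$$\sum_a\sigma_a=1,\qquad \sum_v y_{a,s',v}=\sigma_a,\qquad w\ge\sum_a\sigma_a\,d(s,a,b')\quad(b'\ne b).$$
By Lemma 1, $K_s-\mathbb R^2_{\ge0}$ is the downward closure of the convex hull of the images $(u,w)$ of the polytopes $Y_b$. In particular, it is a polyhedron. Apart from nonnegativity, $Y_b$ has $m=\mathrm{poly}(n)$ constraints, so each of its vertices has at most $m$ nonzero coordinates.

**The number of vertices.** Each $v\in L_s$ is the unique maximizer of $u+\lambda w$ over $K_s$ for some $\lambda>0$. So for some $b$, it is the image of a vertex of $Y_b$ that maximizes this objective over $Y_b$.

Take optimal dual multipliers $\mu_{b'}\ge0$ for the incentive constraints, and put $\lambda'=\lambda+\sum_{b'}\mu_{b'}$. The optimal vertex also maximizes the Lagrangian
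$$u+\lambda'w-\sum_{b'}\mu_{b'}\sum_a\sigma_a\,d(s,a,b')$$
subject to the remaining constraints. Hence $y_{a,s',v'}>0$ only if $v'$ maximizes $v'_L+\lambda'v'_F$ over $L_{s'}$. There are at most two such points for each $s'$.

As $\lambda'$ varies, the tuple of these sets of maximizers takes at most $1+2\sum_{s'}|L_{s'}|$ values, where the sum is over the successors of $s$. Each tuple defines a face of $Y_b$ with $\mathrm{poly}(n)$ variables and constraints, and so with $2^{\mathrm{poly}(n)}$ vertices. Thus
$$|L_s|\le2^{\mathrm{poly}(n)}\sum_{s'}|L_{s'}|.$$
There are at most $n$ states, so $|L_s|\le2^{\mathrm{poly}(n)}$ for every $s$.

**The length of the numbers.** We keep fractions unreduced. Each point of $L_s$ comes from a linear system of size $\mathrm{poly}(n)$, whose entries involve the input and $\mathrm{poly}(n)$ previously computed numbers. The same holds for $\underline V(s)$, the value of a matrix game. By Cramer's rule, each step multiplies the maximum bit length by $\mathrm{poly}(n)$. All lengths are therefore at most $2^{\mathrm{poly}(n)}$.

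**Space.** Integer arithmetic, comparisons and determinants on inputs of length $N$ can be computed in space $O(\log^2N)$ (Borodin, Cook and Pippenger, 1983; Borodin, 1977). Given read access to the table of earlier results, which has length $2^{\mathrm{poly}(n)}$, we extend it to $s$ as follows.

1. Enumerate $b$, a set of at most $m$ variables, and equally many constraints. If the resulting square system is nonsingular, solve it with the other variables set to zero. If the solution lies in $Y_b$, its image is a *candidate*.
2. Discard a candidate $v$ if it equals an earlier one. Also discard it if it is coordinatewise at most a convex combination of two candidates, possibly equal, that both differ from $v$. The remaining candidates form $L_s$.
3. Compute $\underline V(s)$ by enumerating the vertices of the LP for its matrix game.

All indices have $\mathrm{poly}(n)$ bits, so this procedure needs $\mathrm{poly}(n)$ work space. We compose at most $n$ such procedures, recomputing each input bit when it is needed. The total space is polynomial. ∎

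### A.2 Proof of Lemma 3

**Part 1.** We first show that the follower's payoff from any state, under any strategies, lies in $[-2,2]$. It suffices to prove this for truncated games, by induction on the number of steps. Choice states preserve the bound. At a link, *stay* gives at most $2\rho(|\alpha-1|+1)\le2$ in absolute value, and *exit* gives at most $2\rho|\alpha|\le2$.

Every reward pair has a nonpositive sum. Hence $u+(1+x)w=(u+w)+xw\le2|x|$.

For the lower bound, let the leader always recommend *stay* and play $\omega=-2$. Since the continuation payoff satisfies $w'\ge-2$, staying is worth $-2\rho(\alpha-1)+\rho w'\ge-2\rho\alpha$, which is the exit payoff. Exiting ends the game, so this policy is IC. Under it, the only reward pair with nonzero sum is that of *accept*, which occurs at most once. Thus $u+w\ge-1$, and $F_s(x)\ge-1-2|x|$.

**Part 2.** This follows from Lemma 1, since (1) is vacuous at a choice state.

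**Part 3.** Decompose a point of $K_\ell$ by Lemma 1. Conditional on the recommendation *exit*, the value of $u+(1+x)w$ is at most $2|1+x|-M$.

Conditional on *stay*, let $\bar\omega$ be the mean of $\omega$, and let $(u',w')$ be the mean promise at $s'$. Inequality (1) reads
$$\rho(\alpha-1)\bar\omega+\rho w'\ge\rho\alpha\bar\omega,$$
that is, $\bar\omega\le w'$. Since $(\alpha-1)x\ge0$, the conditional value is
$$\rho(u'+w')+x\big(\rho(\alpha-1)\bar\omega+\rho w'\big)\le\rho\big(u'+(1+\alpha x)w'\big)\le\rho F_{s'}(\alpha x). \tag{2}$$
This proves the upper bound.

For the lower bound, take $(u',w')\in K_{s'}$ attaining $F_{s'}(\alpha x)$. Recommend *stay*, promise $(u',w')$, and draw $\omega$ with mean $w'\in[-2,2]$. Then (1) holds, and both inequalities in (2) are equalities.

**Part 4.** Here $(\alpha-1)x\ge0$. By part 1, $\rho F_{s'}(\alpha x)\ge-1$, whereas $2|1+x|-M\le-2/\gamma<-1$. Now apply part 3. ∎

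### A.3 Proof of Lemma 4

Let $x\ge0$. For the link $\ell$ of a pair $(\alpha,q')$, we have
$$\gamma\rho F_{q'}(\alpha x)=x^2-\alpha^{-2}D_{q'}(\alpha x)$$
and
$$\gamma\big(2(1+x)-M\big)=2\gamma x-2\le x^2-1.$$
Lemma 3 therefore gives
$$\min\{\alpha^{-2}D_{q'}(\alpha x),\,1\}\ \le\ x^2-\gamma F_\ell(x)\ \le\ \alpha^{-2}D_{q'}(\alpha x). \tag{3}$$
It also shows that $D_q(x)$ is the smallest *cost* of a rule of $q$. The cost of *accept* is $(x-1)^2$. The cost of any other rule is the average, over its pairs, of the middle term in (3).

**Part 1.** Let $I$ be the infimum of $D_q(x)$ over all $q$ and all $x\ge0$. Since $D_q(x)\ge x^2-2x$, we have $I\ge-1$. Suppose $I<0$. By (3) and $\alpha\ge2$, every rule costs at least $I/4$. Then $I\ge I/4$, a contradiction. So all defects are nonnegative.

It now follows from (3) that $D_q(x)=0$ exactly when one of the following holds:

- $x=1$ and $q$ has the rule *accept*;
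- some rule of $q$ has $D_{q'}(\alpha x)=0$ for all its pairs $(\alpha,q')$.

Thus, if $(q,1/x)$ is accepted, then $D_q(x)=0$ by induction on the derivation. For the converse, note that $D_q(x)>0$ for $x>2$, and that each pair at least doubles $x$. Induction on the least $k\ge0$ with $2^kx>2$ shows that $D_q(x)=0$ implies acceptance.

**Part 2.** We prove the same bound on $D_q(x)$ for every positive integer multiple $x$ of $1/N$ such that $(q,1/x)$ is not accepted. The proof is by induction on $h$.

If $q$ has the rule *accept*, then $x\ne1$, so that rule costs at least $N^{-2}$. Any other rule contains a pair $(\alpha,q')$ for which $(q',1/(\alpha x))$ is not accepted, and $\alpha x$ is again a multiple of $1/N$. By (3) and part 1, this rule costs at least
$$\kappa^{-1}\bar\alpha^{-2}\cdot N^{-2}(\kappa\bar\alpha^2)^{-(h-1)}=N^{-2}(\kappa\bar\alpha^2)^{-h}.\qquad∎$$

### A.4 Proof of Theorem 5

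We reduce from deciding a quantified Boolean formula in 3-CNF with variables $\xi_1,\dots,\xi_m$, quantified in this order. This problem is PSPACE-complete (Stockmeyer and Meyer, 1973).

**The Reduction.** Choose distinct primes, all at least $2/\gamma$: a prime $\tau$, and a prime $p_l$ for each of the $2m$ literals $l$. For fixed $\gamma$, these have polynomial magnitude and can be found in polynomial time. The division system has the following nodes.

- $q_j$, for $1\le j\le m$. Consider the pairs $(p_{\xi_j},q_{j+1})$ and $(p_{\neg\xi_j},q_{j+1})$. If $\xi_j$ is existential, each pair forms its own rule. If $\xi_j$ is universal, the two pairs form one rule.
- $q_{m+1}$, with the single rule $\{(\tau,C):C\text{ is a clause}\}$.
- Each clause $C$, with a rule $\{(\tau,q_{l,1})\}$ for each literal $l\in C$.
- $q_{l,j}$, for each literal $l$ and $1\le j\le m$. It has a rule $\{(p_{l'},q_{l,j+1})\}$ for each $l'\in\{\xi_j,\neg\xi_j\}\setminus\{\neg l\}$.
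- $q_{l,m+1}$, with the single rule *accept*.

Let $N=\tau^2\prod_lp_l$. The game is the game of this system, together with the initial state $s_0=\ell(-1/N,\gamma/3,q_1)$. It is acyclic, has polynomial size, and meets the stated bounds on actions and rewards.

**Correctness of the Reduction.** Read division by $p_l$ at $q_j$ as setting $l$ to false. Play then reaches $q_{m+1}$ with the number $\tau^2N'$, where $N'$ is the product of the primes of the true literals.

By unique factorization, $(q_{l,1},N')$ is accepted if and only if $l$ is true. Hence $(q_{m+1},\tau^2N')$ is accepted if and only if every clause is satisfied. It follows that $(q_1,N)$ is accepted if and only if the formula is true.

By part 4 of Lemma 3,
$$\mathrm{OPT}=F_{s_0}(-1)=\tfrac\gamma3F_{q_1}(1/N)=c-\tfrac\gamma3D_{q_1}(1/N),\qquad\text{where } c=\frac{\gamma}{3N^2}.$$
If the formula is true, Lemma 4 gives $\mathrm{OPT}=c$. Otherwise, it gives $\mathrm{OPT}\le c-\epsilon$ with $\epsilon=c\,(\kappa\bar\alpha^2)^{-(2m+2)}$. Here $\bar\alpha$ is the largest chosen prime and $\kappa$ is the largest size of a rule. Both $c$ and $\epsilon$ have polynomially many bits. Completeness follows from Theorem 2. ∎

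### A.5 Proof of Proposition 6

Fix a deterministic stationary joint plan that maximizes the follower's payoff from every state. It is an optimal policy of an MDP, so its payoffs $\bar v(s)\in K_s$ are rational and computable.

Put $K^0_s=\{\bar v(s)\}$. Let $K^{T+1}_s$ be the set of vectors described in Lemma 1 when the promises are restricted to the sets $K^T_{s'}$. By Lemma 1, $K^T_s\subseteq K_s$.

Let $R$ bound the absolute values of the rewards, and put $e_T=2R\gamma^T/(1-\gamma)$. We claim that for each $(u,w)\in K_s$ there is $(u',w')\in K^T_s$ with $w'\ge w$ and $u'\ge u-e_T$. For $T=0$, this follows from the choice of $\bar v$. For the inductive step, decompose $(u,w)$ by Lemma 1 and replace every promise using the induction hypothesis. This preserves (1), does not lower the follower's payoff, and costs the leader at most $\gamma e_T=e_{T+1}$.

Let $\mathrm{OPT}_T$ be the supremum of $u$ over $K^T_{s_0}$. Then
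$$\mathrm{OPT}_T\le\mathrm{OPT}\le\mathrm{OPT}_T+e_T.$$
Shapley's equations define $\underline V$ in the first-order theory of the reals, so $\mathrm{OPT}_T$ is effectively definable there too. That theory is decidable (Tarski, 1951), so we can compare $\mathrm{OPT}_T$ with any rational. This lets us approximate OPT by bisection. Finally, $\mathrm{OPT}\ge c$ if and only if $\mathrm{OPT}_T+e_T\ge c$ for all $T$, which is a $\Pi^0_1$ condition. ∎

### A.6 Proof of Theorem 7

Membership is Proposition 6. For hardness we use two-counter machines. Each instruction of such a machine is of one of three types:

- increment counter $j$ and go to $q'$;
- go to $q''$ if counter $j$ is zero, and otherwise decrement it and go to $q'$;
- halt.

Deciding whether a machine runs forever from its first instruction $q_0$, with both counters zero, is $\Pi^0_1$-complete (Minsky, 1967).

**The Reduction.** Fix distinct primes $p_1,p_2\ge2/\gamma$ and a prime $\tau\ge2\max(p_1,p_2)/\gamma$.

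For each $\Gamma\subseteq\{\tau,p_1,p_2\}$, create a node $[\Gamma]$. It has the rule *accept*, and a rule $\{(p,[\Gamma])\}$ for each $p\in\Gamma$. Then $([\Gamma],N)$ is accepted exactly when $N$ is a product of nonnegative powers of the primes in $\Gamma$.

Each instruction $q$ becomes a node with the *timeout* rule $\{(\tau,[p_1,p_2])\}$. A halting instruction has no other rule. An increment also has the rule $\{(\tau/p_j,q')\}$. A test also has the two rules
$$\{(\tau,q''),\ (\tau,[\tau,p_{3-j}])\}\qquad\text{and}\qquad\{(\tau p_j,q'),\ (\tau p_j,[\tau,p_1,p_2])\}.$$
All divisors are at least $2/\gamma$, and each node has at most four rules.

To the game of this system we add an initial choice state $s_0$ with a single action. It moves with probability $1/2$ each to the links
$$\ell(1/\tau,\ \gamma/3,\ s_0)\qquad\text{and}\qquad\ell(-1/\tau,\ \gamma/3,\ q_0).$$
Put $\eta=\gamma^2/6$ and $c=\eta/(\tau^2-\eta)$.

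**Correctness of the Reduction.** We claim that for $t\ge1$ and $k_1,k_2\ge0$, the pair $(q,\tau^tp_1^{k_1}p_2^{k_2})$ is accepted if and only if the machine can make $t-1$ steps from instruction $q$ with counters $(k_1,k_2)$.

For $t=1$, the timeout rule succeeds. For $t\ge2$ it fails, because a factor $\tau$ remains. In that case:

- At a halting instruction, there is no other rule.
- At an increment, the other rule leads to the encoding of the next configuration, with $t-1$ in place of $t$.
- At a test, the second pair of the first rule succeeds exactly when $k_j=0$. The second pair of the other rule succeeds exactly when $k_j\ge1$. In the applicable rule, the first pair leads to the encoding of the next configuration, again with $t-1$.

The claim follows by induction on $t$. Hence the machine runs forever if and only if $(q_0,\tau^t)$ is accepted for all $t\ge1$.

By parts 2 and 4 of Lemma 3, for $x\in[-1,0]$,
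$$F_{s_0}(x)=\eta\,F_{s_0}(x/\tau)+\eta\,F_{q_0}(-x/\tau).$$
We iterate this identity from $x=-1$. The remainder tends to zero, since $F_{s_0}$ is bounded on $[-1,0]$. We obtain
$$\mathrm{OPT}=\sum_{t\ge1}\eta^tF_{q_0}(\tau^{-t})=c-\sum_{t\ge1}\eta^tD_{q_0}(\tau^{-t}).$$
By Lemma 4, every term of the last sum is nonnegative, and the $t$-th term vanishes exactly when $(q_0,\tau^t)$ is accepted. Therefore $\mathrm{OPT}=c$ if the machine runs forever, and $\mathrm{OPT}<c$ if it halts. ∎

### A.7 Proof of Corollary 8

The sets of programs that halt with output $0$ and with output $1$ are recursively inseparable. Given a program, construct for each $i\in\{0,1\}$ a two-counter machine that halts exactly when the program outputs $i$. Let $G_i$ be its game from Section A.6. Both games have the same threshold $c$.

Add an initial choice state in which the leader chooses between $G_0$ and $G_1$. If the program outputs $i$, then $G_i$ has value below $c$ and $G_{1-i}$ has value $c$. Every optimal policy then chooses $G_{1-i}$ with probability one. An algorithm that approximates the first-step probabilities to within $1/3$ would separate the two sets of programs, which is impossible. ∎
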